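\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\proofstep}[1]{\par\addvspace{\medskipamount}\noindent\textbf{#1.}\enspace\ignorespaces}
\newcommand{\R}{\mathcal{R}}
\newcommand{\TmapA}{f\colon (S^2,A)\to(S^2,A)}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Levy cycles and non-expanding spines]{Levy cycles and non-expanding spines:\\ a short proof of Park's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park proved that the subdivision map of a finite subdivision rule on the sphere, if it is not doubly covered by a torus endomorphism, has a Levy cycle exactly when its non-expanding spines are essential at all levels. We give a short proof. Like the original, it starts from the theorem of Bartholdi and Dudko that a map without Levy cycles has an expanding model. The new ingredient is a pigeonhole argument: a long taut path must wind around a vertex, and this confines every non-expanded curve of high level to a small disk in the model. No orbifolds, bisets, semi-conjugacies or limits of bi-infinite curves are needed.
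\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a post-critically finite branched covering of the sphere can be given a geometry is decided by curves. If we set aside the maps doubly covered by torus endomorphisms, then Thurston obstructions are the only obstructions to a conformal geometry \cite{DH}, and Levy cycles are the only obstructions to an expanding geometry \cite{BD}. For subdivision maps of finite subdivision rules, Park \cite{Park} showed how to read off the existence of a Levy cycle from the subdivisions themselves. In this article we give a simpler proof of that criterion.

\proofstep{Levy cycles}
Let $f\colon S^2\to S^2$ be an orientation-preserving branched covering with finite post-critical set $P_f$. As usual, we assume $\deg f\ge 2$; Remark~\ref{rem:degree} deals with homeomorphisms. A \emph{set of marked points} is a finite set $A$ that contains $P_f\cup f(A)$. We write $A^\infty\subset A$ for the union of the periodic cycles that contain a critical point. The points of $A$ that eventually map into $A^\infty$ are its \emph{Fatou points}, and the others are its \emph{Julia points}.

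\begin{defn}[Levy cycle]
Let $\gamma_1,\dots,\gamma_k$, indexed modulo $k$, be simple closed curves in $S^2\setminus A$, each having at least two points of $A$ on either side. They form a \emph{Levy cycle} of $\TmapA$ if, for every $i$, some component of $f^{-1}(\gamma_i)$ maps to $\gamma_i$ with degree one and is isotopic to $\gamma_{i+1}$ relative to $A$.
\end{defn}

\proofstep{Finite subdivision rules}
A \emph{finite subdivision rule} $\R$ on the sphere \cite{CFP} is given by a decomposition $S_\R$ of $S^2$ into finitely many polygons, a subdivision $\R(S_\R)$ of it, and a branched covering $f$ that takes each open cell of $\R(S_\R)$ homeomorphically onto an open cell of $S_\R$. We allow monogons, bigons, and polygons with identified sides. The map $f$ is the \emph{subdivision map}. Each complex $\R^n(S_\R)=f^{-n}(S_\R)$ subdivides the preceding one, and its cells are the \emph{level-$n$} tiles, edges and vertices. We denote the set of level-$0$ vertices by $V$. It contains $P_f$.

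The \emph{level-$n$ non-expanding spine} $N^n$ is a train-track whose curves cross no more edges at level $n$ than they have to cross at level $0$; see Section~\ref{sec:spines}. Call a closed curve in $S^2\setminus A$ \emph{negligible} if it is homotopic in $S^2\setminus A$ to a point or to an iterate of a peripheral loop around a Julia point. The spine $N^n$ is \emph{essential relative to $A$} if it carries a closed curve that is not negligible. The following is \cite[Theorem~6.21]{Park}.

\begin{mainthm}[Park]
Suppose that the subdivision map $f$ of a finite subdivision rule $\R$ is not doubly covered by a torus endomorphism, and let $A\subset V$ be any set of marked points. Then $\TmapA$ has a Levy cycle if and only if all the spines $N^n$, $n\ge0$, are essential relative to $A$.
\end{mainthm}

\proofstep{The original proof}
The hard part is to show that, in the absence of Levy cycles, some spine is not essential. The proof in \cite[\S\S5--6]{Park}, the only one we know of, takes two things from Bartholdi and Dudko \cite{BD}: an expanding model for $f$, and the contraction of the orbisphere biset of $f$. It extends the semi-conjugacy theorem of Cui, Peng and Tan \cite{CPT} to the model. A compactness argument in the universal cover of a hyperbolic orbifold and an inverse limit then turn essential spines into a compatible sequence of bi-infinite curves. Finally, these curves give infinitely many elements of the nucleus of the biset, which is a contradiction.

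\proofstep{The present proof}
We keep the expanding model and dispense with the rest. From \cite{Park} we use only definitions.

The model does not settle the question by itself. It shows that each step of a curve in $N^n$ is exponentially small, but the curve may have exponentially many steps. To control the whole curve we look at it at an intermediate level $m$, with $1\ll m\ll n$. Let $K$ be the number of level-$m$ tiles. Any $K$ consecutive steps stay in a small disk of the model, and they visit some level-$m$ tile twice. The resulting loop is not null-homotopic in $S^2\setminus V$, because the curve does not backtrack at level $0$. So the small disk contains a point of $V$. The whole curve is therefore covered by $|V|$ small disks, and being connected it is small. This argument, Proposition~\ref{prop:small}, is in the spirit of the fact that a closed orbit of a planar flow surrounds a zero.

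The other ingredients are known. Lemma~\ref{lem:shrink} is the usual estimate for lifted isotopies, as in \cite{Shi,CPT}; compare also \cite[Lemma~5.11]{Park}. The easy direction, Proposition~\ref{prop:levy}, is a variant of the pigeonhole argument in \cite[Proposition~5.14]{Park}. The dual graphs in which we work are the horizontal layers of the fat path subdivision graph of Floyd, Parry and Pilgrim \cite{FPP1}.

\section{Dual graphs and non-expanding spines}\label{sec:spines}

\subsection{Dual graphs}
Let $G_0\subset S^2\setminus V$ be the dual graph of $S_\R$. It has one vertex in each open tile and one edge across each edge of $S_\R$, and it is a deformation retract of $S^2\setminus V$. The graph $G_n:=f^{-n}(G_0)$ is then dual to $\R^n(S_\R)$, and $f\colon G_{n+1}\to G_n$ is a covering.

A path $\gamma$ in $G_n$ is a sequence of oriented edges. We write $l(\gamma)$ for their number, $\gamma(i)$ for the $i$-th vertex, and $\gamma[i,j]$ for the subpath from $\gamma(i)$ to $\gamma(j)$. A path is \emph{reduced} if no edge is immediately followed by its reverse. A closed path has a specified initial vertex, and its indices are extended periodically to $\mathbb Z$. It is \emph{taut} if it has positive length and this periodic extension is reduced.

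Let $m\le n$. For a vertex $y$ of $G_n$, let $\phi_m(y)$ be the vertex of $G_m$ that lies in the same open level-$m$ tile as $y$. We extend $\phi_m$ to paths. An edge of $G_n$ that crosses a level-$m$ edge is replaced by the edge of $G_m$ that crosses it in the same direction, and all other edges are deleted.

\begin{lem}\label{lem:proj}
Let $\gamma$ be a closed path in $G_n$, and let $k\le m\le n$.
\begin{enumerate}
\item The path $\phi_m(\gamma)$ is freely homotopic to $\gamma$ in $S^2\setminus V$, and $l(\phi_m(\gamma))\le l(\gamma)$.
\item We have $\phi_k(\phi_m(\gamma))=\phi_k(\gamma)$ and $f^k(\phi_m(\gamma))=\phi_{m-k}(f^k(\gamma))$.
\item If $\phi_0(\gamma)$ is reduced and has positive length, then $\gamma$ is not null-homotopic in $S^2\setminus V$.
\end{enumerate}
\end{lem}

\begin{proof}
The two paths in (1) cross the same level-$m$ edges in the same order and directions. Slide the crossing points together along the open edges, and then homotope the pieces inside the tiles. The inequality is clear. Part (2) holds because level $m$ subdivides level $k$ and is the $f^k$-preimage of level $m-k$. Part (3) follows from (1), since a reduced loop of positive length is non-trivial in $\pi_1(G_0)=\pi_1(S^2\setminus V)$.
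\end{proof}

\subsection{Bands and spines}
We recall the definitions of \cite[\S\S2, 4, 6]{Park} in this language. A \emph{level-$n$ band} $(t;e_1,e_2)$ is a level-$n$ tile $t$ together with two different sides of its polygon. Its \emph{bone} is the arc of $G_n$ that enters $t$ through $e_1$ and leaves through $e_2$. Thus a taut closed path is a concatenation of bones, and it passes through one band at each of its vertices. A band is a \emph{subband} of a band of the same or lower level if its tile and its two sides lie in the corresponding tile and sides of the latter.

\begin{defn}[Non-expanded paths]
A taut closed path $\gamma$ in $G_n$ is \emph{non-expanded} if each of its bands is a subband of a level-$0$ band.
\end{defn}

Equivalently, a closed path $\gamma$ in $G_n$ is non-expanded when
\begin{equation}\label{eq:nonexp}
\phi_0(\gamma)\text{ is taut}\qquad\text{and}\qquad l(\phi_0(\gamma))=l(\gamma).
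\end{equation}
In this case no $\phi_m$ deletes an edge of $\gamma$. Hence $\phi_m(\gamma)$ is again non-expanded, its $i$-th vertex is $\phi_m(\gamma(i))$, and the $i$-th band of $\gamma$ is a subband of the $i$-th band of $\phi_m(\gamma)$.

\begin{defn}[Recurrent subbands]
A level-$n$ subband of a level-$0$ band $b$ is \emph{recurrent} if, for some $r\ge\max(n,1)$, it has a level-$r$ subband that $f^r$ maps onto $b$.
\end{defn}

The spine $N^n$ is assembled from the bones of the recurrent level-$n$ subbands, with a train-track structure chosen so that the train paths across a level-$0$ tile are exactly these bones \cite[\S6.3]{Park}. The theorem involves $N^n$ only through the closed curves that it carries. So its definition amounts to the following: \emph{$N^n$ is essential relative to $A$ if and only if $G_n$ contains a non-expanded closed path that is not negligible and whose bands are all recurrent.}

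\section{Levy cycles and shortest paths}

In this section we prove the easy direction of the theorem, by lifting a shortest representative of a curve in the Levy cycle.

\begin{prop}\label{prop:levy}
If $\TmapA$ has a Levy cycle, then $N^n$ is essential relative to $A$ for every $n\ge0$.
\end{prop}

\begin{proof}
Fix $n$. Orient one curve of a Levy cycle of length $k$, and let $c$ be its free homotopy class in $S^2\setminus A$. This class is not negligible. Let $p\ge n$ be a positive multiple of $2k$. Homotopies in $S^2\setminus A$ lift through $f$ to homotopies in $S^2\setminus A$. Hence every closed curve in $c$ has a lift under $f^p$ that is closed and again belongs to $c$. (The factor $2$ takes care of the orientation.)

Let $\mathcal C$ be the set of shortest closed paths in $G_0$ that belong to $c$. It is finite and non-empty, and its elements are taut. Put $q=|\mathcal C|$. Lifting an element of $\mathcal C$ successively $q$ times, we get a closed path $\gamma$ in $G_{qp}$ of the same length such that $f^{ip}(\gamma)\in c$ for $0\le i\le q$. By Lemma~\ref{lem:proj}(1), all $q+1$ paths $\phi_0(f^{ip}(\gamma))$ lie in $\mathcal C$. So two of them coincide, say those with indices $i<j$. Put $r=(j-i)p$ and $\beta=\phi_r(f^{ip}(\gamma))$. By Lemma~\ref{lem:proj}(2),
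\[
\phi_0(\beta)=\phi_0(f^{ip}(\gamma))=\phi_0(f^{jp}(\gamma))=f^r(\beta).
\]
Thus $\beta$ satisfies \eqref{eq:nonexp}, and $f^r$ maps each band of $\beta$ onto the level-$0$ band of which it is a subband. Since $r\ge \max(n,1)$, the path $\phi_n(\beta)$ is non-expanded and all its bands are recurrent. It belongs to $c$, so $N^n$ is essential.
\end{proof}

\section{Non-expanded paths in the expanding model}

\subsection{B\"ottcher expanding maps}
The following is the one substantial result that we quote. It concerns arbitrary marked branched coverings and makes no reference to subdivision rules.

\begin{thm}[Bartholdi--Dudko]\label{thm:BD}
Suppose that $\TmapA$ has degree at least two, is not doubly covered by a torus endomorphism, and has no Levy cycle. Then there are a homeomorphism $h_1$ of $S^2$, isotopic to the identity relative to $A$, and a length metric $\mu$ on $S^2\setminus A^\infty$, inducing the usual topology and Riemannian away from $A$, such that $F:=f\circ h_1^{-1}$ is B\"ottcher expanding for $\mu$. In particular, $A^\infty$ has arbitrarily small open neighborhoods whose complements $M$ have the following properties.
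\begin{enumerate}
\item $F^{-1}(M)\subset M$.
\item There is $0<\rho<1$ such that every $F$-lift of a rectifiable path in $M$ is at most $\rho$ times as long as the path.
\end{enumerate}
\end{thm}

This is the implication $(4)\Rightarrow(1)$ of \cite[Theorem~A]{BD}, with the Riemannian metric provided there, after conjugating the model so that it acts on $(S^2,A)$. The neighborhoods are unions of round disks in B\"ottcher coordinates, and (2) is the uniform form of the expansion on the compact set $M$; see \cite[\S2]{FPP2}. If $A^\infty$ is empty, then $M=S^2$.

We transport the graphs $G_n$ to the model. Fix a round metric $d$ on $S^2$. Diameters refer to $d$ unless $\mu$ is mentioned.

\begin{lem}\label{lem:shrink}
Let $f$ be a subdivision map and $A\subset V$ a set of marked points satisfying the hypotheses of Theorem~\ref{thm:BD}. There are homeomorphisms $h_n$ isotopic to the identity relative to $A$, positive numbers $\eps_n\to0$, and a compact set $Q$ containing no Fatou point of $A$, such that
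\begin{enumerate}
\item $h_n(e)$ has diameter at most $\eps_n$ for every edge $e$ of $G_n$;
\item $d\big(h_n(y),h_m(\phi_m(y))\big)\le\eps_m$ for every vertex $y$ of $G_n$ and every $m\le n$;
\item $h_n(G_n)\subset Q$ for $n\ge|A|$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $F$, $h_1$ and $\mu$ from Theorem~\ref{thm:BD}, and let $(h_s)_{0\le s\le1}$ be an isotopy relative to $A$ from $h_0=\mathrm{id}$ to $h_1$. We have $F\circ h_1=h_0\circ f$. Lifting the isotopy repeatedly (see \cite[Chapter~11]{BM}) extends it to an isotopy $(h_s)_{s\ge0}$ relative to $A$ with
\begin{equation}\label{eq:lift}
F^k\circ h_{k+s}=h_s\circ f^k\qquad\text{for all integers }k\ge0\text{ and all }s\ge0.
\end{equation}
For each vertex $u$ of $G_1$, choose a path $\eta_u\colon[0,1]\to S^2$ from $\phi_0(u)$ to $u$ inside their common open level-$0$ tile, and put $\omega_u(s)=h_s(\eta_u(s))$. Let $\mathcal P$ consist of the paths $\omega_u$ and the edges of $G_0$. This is a finite family of paths in $S^2\setminus A$.

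Cut the paths of $\mathcal P$ into finitely many pieces, each lying in a smooth closed disk in $S^2\setminus A$. Choose $M$ in Theorem~\ref{thm:BD} so that it contains these disks. There is $L$ such that any two points of one such disk $D$ are joined in $D$ by a path of $\mu$-length at most $L$. Every component of $F^{-k}(D)$ maps homeomorphically onto $D$, so it has $\mu$-diameter at most $L\rho^k$. Hence there is a constant $C$ such that
\begin{equation}\label{eq:small}
\text{every $F^k$-lift of a path in $\mathcal P$ lies in $M$ and has $\mu$-diameter at most $C\rho^k$.}
\end{equation}

If $e$ is an edge of $G_n$, then by \eqref{eq:lift} the path $h_n(e)$ is an $F^n$-lift of the edge $f^n(e)$ of $G_0$. So its $\mu$-diameter is at most $C\rho^n$.

Next let $y$ be a vertex of $G_{k+1}$, and put $u=f^k(y)$. The map $f^k$ takes the open level-$k$ tile containing $y$ homeomorphically onto the open level-$0$ tile containing $u$. So $\eta_u$ has an $f^k$-lift $\eta$ from $\phi_k(y)$ to $y$. The path $s\mapsto h_{k+s}(\eta(s))$ joins $h_k(\phi_k(y))$ to $h_{k+1}(y)$, and by \eqref{eq:lift} it is an $F^k$-lift of $\omega_u$. By \eqref{eq:small}, these two points are at $\mu$-distance at most $C\rho^k$. Summing over $m\le k<n$, we find that the two points in (2) are at $\mu$-distance at most $C\rho^m/(1-\rho)$.

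All these points and edges lie in the compact set $M$, on which the identity map from $\mu$ to $d$ is uniformly continuous. This gives (1) and (2) with suitable $\eps_n\to0$.

Finally, put $Q=F^{-|A|}(M)$. For $n\ge|A|$ we have $h_n(G_n)\subset F^{-n}(M)\subset Q$. The map $F$ agrees with $f$ on $A$, so $F^{|A|}$ sends every Fatou point of $A$ into $A^\infty$, which is disjoint from $M$. Thus $Q$ contains no Fatou point of $A$.
\end{proof}

\subsection{Non-expanded paths are small}
We come to the main step.

\begin{prop}\label{prop:small}
Let $f$ be a subdivision map that is not doubly covered by a torus endomorphism, and let $A\subset V$ be a set of marked points. If $\TmapA$ has no Levy cycle, then for all sufficiently large $n$ every non-expanded closed path in $G_n$ is negligible.
\end{prop}

\begin{proof}
Take $h_n$, $\eps_n$ and $Q$ from Lemma~\ref{lem:shrink}. Choose $\delta>0$ so that every open round disk of radius $\delta$ centered in $Q$ contains at most one point of $A$, and no Fatou point of $A$. A closed curve in such a disk that avoids $A$ is negligible. Fix $m\ge|A|$ with
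\[
16\,|V|\,\eps_m<\delta,
\]
and let $K$ be the number of vertices of $G_m$. Let $n\ge m$ be so large that $K\eps_n\le\eps_m$.

Let $\gamma$ be a non-expanded closed path in $G_n$. Put $\beta=\phi_m(\gamma)$ and $x_i=h_m(\beta(i))$ for $i\in\mathbb Z$. Let $D_i$ be the closed round disk of radius $4\eps_m$ centered at $x_i$.

\proofstep{Step 1: $D_i$ contains $h_m(\beta[i,i+K])$}
Let $i\le j\le i+K$. By Lemma~\ref{lem:shrink}(2), the points $x_i$ and $x_j$ are within $\eps_m$ of $h_n(\gamma(i))$ and $h_n(\gamma(j))$ respectively. By Lemma~\ref{lem:shrink}(1), the latter two points are within $K\eps_n\le\eps_m$ of each other. So $d(x_i,x_j)\le3\eps_m$. Each edge of $h_m(\beta)$ has diameter at most $\eps_m$, and the claim follows.

\proofstep{Step 2: $D_i$ contains a point of $h_m(V)$}
Two of the $K+1$ vertices of $\beta[i,i+K]$ coincide, so this path contains a closed subpath $\beta[j,k]$ with $j<k$. Its projection to $G_0$ is a subpath of length $k-j$ of the taut path $\phi_0(\gamma)$, and is therefore reduced. By Lemma~\ref{lem:proj}(3), the loop $h_m(\beta[j,k])$ is not null-homotopic in $S^2\setminus h_m(V)$. By Step~1 it lies in the simply connected set $D_i$. Hence $D_i$ meets $h_m(V)$.

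\proofstep{Step 3: $\gamma$ is negligible}
By Steps 1 and 2, the curve $h_m(\beta)$ is covered by the $|V|$ closed disks of radius $8\eps_m$ centered at the points of $h_m(V)$. Since it is connected, its diameter is at most $16|V|\eps_m<\delta$. It passes through $x_0\in Q$ and avoids $A$, so it is negligible. The curves $h_m(\beta)$, $\beta$ and $\gamma$ are homotopic in $S^2\setminus A$, so $\gamma$ is negligible too.
\end{proof}

\begin{thm}[Park]\label{thm:main}
Suppose that the subdivision map $f$ of a finite subdivision rule $\R$ is not doubly covered by a torus endomorphism, and let $A\subset V$ be any set of marked points. Then $\TmapA$ has a Levy cycle if and only if all the spines $N^n$, $n\ge0$, are essential relative to $A$.
\end{thm}

\begin{proof}
If there is a Levy cycle, apply Proposition~\ref{prop:levy}. If there is none, then by Proposition~\ref{prop:small} the spine $N^n$ carries only negligible closed curves once $n$ is large.
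\end{proof}

\begin{rem}
When $A\ne V$, the map $f$ may have Levy cycles relative to $V$ while having none relative to $A$, and points of $h_m(V)$ may come arbitrarily close together as $m$ grows. This does no harm, because Step~3 uses only the number of these points. Note also that Proposition~\ref{prop:small} does not use recurrence. So the criterion remains true if $N^n$ is replaced by the family of all non-expanded closed paths in $G_n$.
\end{rem}

\begin{rem}\label{rem:degree}
The convention $\deg f\ge2$ is implicit in \cite{Park}, and it is needed. If $\deg f=1$, then $\R(S_\R)=S_\R$, and some iterate of $f$ preserves every cell and is isotopic to the identity relative to $V$. All bands are recurrent and there are no Fatou points. So the spines are essential exactly when $|A|\ge3$, while a Levy cycle exists exactly when $|A|\ge4$. For homeomorphisms the equivalence therefore holds trivially if $|A|\neq3$ and fails if $|A|=3$.
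\end{rem}

\end{document}
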